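# Circulations of UCA models: minimal multiplicative representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A unit circular-arc (UCA) model is *$k$-multiplicative* when stretching its arcs by a factor $j$ yields the $j$-th power of the model, for every $j\le k$. Soulignac and Terlisky decide in $O(n)$ time, for one given $k$, whether a proper circular-arc model with $n$ arcs is equivalent to a $k$-multiplicative model. If so, they build one with arcs of length $\Theta(n^3)$. We solve the problem for all $k$ at once in $O(n)$ time, and we build models in $O(n)$ time with arcs of length $O(n^2)$, which is optimal in the worst case. We then prove that, for every feasible $k$, a single model minimizes both the circle and the arcs. This model, together with the polygon of all feasible pairs of lengths, is computed in $O(n\log n)$ time. For $k=1$ this improves the $O(n^3)$ bound for minimal UCA models and the $O(n^2)$ bound for minimal unit interval models.

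## 1 Introduction

A numerical representation problem prescribes the order of the extremes of a family of arcs and asks for coordinates that meet some metric requirement. Soulignac and Terlisky [12] require a family of equal arcs to encode all graph distances up to a given $k$. Their linear time algorithm raises two optimization questions: how large can $k$ be, and how small can the model be? This article answers both.

### 1.1 Statement of the problems

A *proper circular-arc (PCA) model* $\mathbf M$ consists of a circle and $n$ open arcs, none contained in another and no two sharing an extreme. Two models are *equivalent* when their extremes appear in the same cyclic order. A model is *unit (UCA)* when its arcs have equal lengths. It is a *$(c,\ell+1)$-CA model* when the circle has length $c$, the arcs have length $\ell+1$, and these lengths and all extremes are integers. It is *even* when $c$, $\ell$ and the beginning points are even. PCA and UCA models that leave the origin uncovered are *proper interval (PIG)* and *unit interval (UIG)* models.

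The digraph of $\mathbf M$ has an edge $A\to B$ when $B$ begins inside $A$. The *power* $\mathbf M^j$ makes each arc end just after the farthest beginning point that it reaches in $j$ steps. Powers are considered below the *wraparound value* $\omega\le n$, at which some arc would first go around the whole circle ($\omega=n$ if none ever does). For a $(c,\ell+1)$-CA model $\mathbf U$, the *multiple* $j\times\mathbf U$ keeps the beginning points and gives the arcs length $j\ell+1$. The model $\mathbf U$ is *$k$-multiplicative* when $j\times\mathbf U$ is equivalent to $\mathbf U^j$ for $0\le j\le k$.

We consider four problems on an input $\mathbf M$.

- **$k$-Mult:** find a $k$-multiplicative model equivalent to $\mathbf M$, or certify that there is none.
- **$(k,c,\ell)$-Mult:** do the same with $c$ and $\ell$ prescribed.
- **MaxMult:** find the supremum $\kappa$ of the values $k$ for which such a model exists.
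- **$k$-MinMult:** find such a model that is *minimal*, meaning that no other has a smaller $c$ or a smaller $\ell$.

It is not obvious that the last problem has a solution.

### 1.2 Motivation for the problems

In a $k$-multiplicative model, a distance of at most $k$ is read from two beginning points by one division. The beginning points are thus distance labels, in the spirit of Gavoille and Paul [4]. MaxMult asks how far such labels can be made to work, and $k$-MinMult asks for the shortest ones. For $k=1$ the second question is the classical minimal representation problem, which originates in the theory of semiorders [8].

### 1.3 Brief history of the problems

Pirlot [8] proved that minimal UIG models exist. Mitas [7] proposed a linear time algorithm for them. Soulignac [10] found an error in it, and his corrected version takes $O(n^2)$ time. He also proved that minimal UCA models exist. Soulignac and Terlisky [11] showed that their lengths are integers and computed them in $O(n^3)$ time. To our knowledge, these are the best published bounds.

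Lin and Szwarcfiter [6] had earlier constructed UCA models, not necessarily minimal, from circulations. Multiplicative models were introduced in [12], where $k$-Mult is solved in $O(n)$ time with $\ell=(4n)^3$ and $(k,c,\ell)$-Mult in $O(n^2)$ time. A binary search then solves MaxMult in $O(n\log n)$ time.

General tools could lower some of these bounds. Shortest paths with negative weights [1] handle fixed $c$ and $\ell$, and minimum cost flows [2] apply to the circulations of [6]. Both have a larger overhead than ours. For interval models the constraint graph is planar, so the parametric methods of Klein [5] and Erickson [3] are also natural candidates. Circular models live on a torus, where Erickson shows that the analogous method can need $\Omega(n^2)$ pivots.

### 1.4 Our contributions

In Section 3 we identify the $k$-multiplicative models with the circulations of a digraph that has $n$ vertices and $2n$ edges, whatever the value of $k$. Theorem 1 turns $k$-Mult into a strong connectivity test and gives $\ell<4n^2$ in linear time. Proposition 1 shows that quadratic lengths can be necessary. In Section 4, Theorem 2 solves MaxMult in $O(n)$ time. Together these strengthen the main theorem of [12] at no extra cost in time.

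In Section 5, Theorem 3 traces the boundary of the set of feasible pairs $(c,\ell)$ in $O(n\log n)$ time. Theorem 4, our main result, shows that minimal models exist for every feasible $k$ and computes them within the same bound.

Several ingredients come from earlier work. The use of circulations and strong connectivity extends the approach of [6] for $k=1$. The chains and reduced constraints of Section 3 are a variant of the noses and hollows of [12], and statement 2 of Theorem 1 is a counterpart of the crossing criterion proved there. Pivoting with dynamic trees follows [3, 5]. The idea that each vertex should pivot only once was suggested by the monotonicity of geodesics in planar last-passage percolation. Our proofs use no planarity.

## 2 Preliminaries

Unroll the circle onto the line, so that the arcs are indexed by $\mathbb Z$ in the order of their beginning points. Let $f(i)$ be the last arc that begins before arc $i$ ends. Then $f$ is nondecreasing, $i\le f(i)<i+n$, and $f(i+n)=f(i)+n$. The function $f$ determines $\mathbf M$ up to equivalence, and every function with these properties comes from a PCA model. If $k<\omega$, then $f^k(i)<i+n$ for all $i$. We put
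$$g(v)=\min\{z: f(z)\ge v\},$$
so the preimages of $v$ are the integers in $[g(v),g(v+1))$. Functions that commute with translation by $n$ are also regarded as functions on $\mathbb Z_n$.

Fix $k\ge1$ and $\varepsilon\in\{1,2\}$. A *triple* $(x,c,\ell)$ consists of reals $c,\ell$ and a sequence with $x_0=0$ and $x_{i+n}=x_i+c$. It solves the *full system* $\mathbf F^k$ when, for all $i$ and $1\le j\le k$,
$$x_{f^j(i)}\le x_i+j\ell,\qquad x_{f^j(i)+1}\ge x_i+j\ell+2,\qquad x_{i+1}\ge x_i+\varepsilon .$$
We call these the *attract*, *repel* and *step* constraints.

For $\varepsilon=2$ and $k<\omega$, this is the system of [12, Section 3] written on the line. Its integer solutions are the beginning points of the $k$-multiplicative $(c,\ell+1)$-CA models equivalent to $\mathbf M$. The constants are forced because the extremes of each $j\times\mathbf U$ are distinct integers. For $k\ge\omega$ we take the system as the definition, so that $\kappa\in\mathbb N\cup\{\infty\}$.

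For $\varepsilon=1$ and $k=1$, the real solutions are the equivalent UCA models with arcs of length $\ell+1$ whose extremes are at least $1$ apart. This is the setting of the minimal representation problem in [11].

Running times assume $k\le n$ and constant time arithmetic on numbers of $O(\log n)$ bits. We use the dynamic trees of Sleator and Tarjan [9]. They maintain a rooted forest under links and cuts. They find roots and, on the path from a vertex to its root, they find a minimum cost, add a constant to all costs, or sum stored weights. Each operation takes $O(\log n)$ amortized time.

## 3 The flow graph of a model

Say that $v\to f(v)$ is a *link* when $f(v)<f(v+1)$, that is, when $v$ is the largest preimage of $f(v)$. At most one link leaves each vertex and at most one enters it. Hence the links partition $\mathbb Z_n$ into paths and cycles, which we call *chains*. Define:

- $m(v)$ as the number of consecutive links that can be followed from $v$, truncated at $k$;
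- $\nu(v)=f^{m(v)}(v)+1$;
- $\sigma(u)$ as the number of consecutive links that can be followed backward from $u-1$, truncated at $k$;
- $\lambda(u)$ as the vertex that lies $\sigma(u)$ links before $u-1$, so that $u=f^{\sigma(u)}(\lambda(u))+1$.

All these values are obtained in $O(n)$ time by storing the chains in arrays. Let $\delta_v=\varepsilon$ if $m(v)=0$, and $\delta_v=2$ otherwise.

The *slacks* of a triple are the $n$-periodic sequences
$$a_v=x_{\nu(v)}-x_v-m(v)\ell,\qquad b_u=x_{g(u)}+\ell-x_u. \tag{1}$$
If $w\to f(w)$ is a link, then $g(f(w)+1)=w+1$, so $b_{f(w)+1}=x_{w+1}+\ell-x_{f(w)+1}$. Adding these equalities along a chain gives
$$x_{f^j(v)+1}-x_v-j\ell=a_v+\sum_{i=j+1}^{m(v)}b_{f^i(v)+1}\qquad(0\le j\le m(v)). \tag{2}$$

**Lemma 1.** *A triple solves $\mathbf F^k$ if and only if $a_v\ge\delta_v$ and $b_v\ge0$ for every $v$.*

*Proof.* In a solution, $a_v\ge\delta_v$ is a repel or step constraint. Also $x_u\le x_{f(g(u))}\le x_{g(u)}+\ell$, so $b_u\ge0$.

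Conversely, (2) with $j=0$ gives the step constraints, so $x$ is increasing. Since $g(f(v))\le v$, the inequality $b_{f(v)}\ge0$ gives $x_{f(v)}\le x_v+\ell$. Iterating yields all attract constraints.

We prove the repel constraint for $v$ and $j$ by induction on $f^j(v)-v$. If $j\le m(v)$, it follows from (2). Otherwise put $m=m(v)<k$ and $w=f^m(v)$. No link leaves $w$, so $f^{j-m}(w+1)=f^j(v)$. As $w+1>v$, induction gives
$$x_{f^j(v)+1}\ge x_{w+1}+(j-m)\ell+2\ge x_v+j\ell+2. \qquad\square$$

The *flow graph* $\Gamma^k$ has vertex set $\mathbb Z_n$ and two kinds of edges. For each $v$ there is an *$f$-edge* $v\to f(v)$, which carries $a_v$. For each $u$ there is a *$\lambda$-edge* $\lambda(u)\to u$, which carries $b_u$. A *circulation* is a pair $(a,b)$, of arbitrary signs, that conserves flow at every vertex. It is *feasible* when $a_v\ge\delta_v$ and $b_v\ge0$ for all $v$.

**Lemma 2.** *Taking slacks is a linear bijection from triples to circulations of $\Gamma^k$, under which solutions correspond to feasible circulations. The inverse is computable in $O(n)$ time, and it maps integer circulations to integer triples and even circulations to even triples. Moreover, summing over $\mathbb Z_n$,*
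$$c=\sum_v a_v+\sum_u\sigma(u)\,b_u,\qquad n\ell=\sum_v(f(v)-v)\,a_v+\sum_u(u-\lambda(u))\,b_u. \tag{3}$$

*Proof.* Take any periodic $(a,b)$. Reroute the flow of each edge $\lambda(u)\to u$ along the $\sigma(u)$ links from $\lambda(u)$ to $u-1$, and then along a new edge $u-1\to u$. This changes no net flow at a vertex. The edge $v\to f(v)$ now carries
$$d_v=a_v+\sum_{i=1}^{m(v)}b_{f^i(v)+1}.$$
Thus $(a,b)$ is a circulation exactly when $d_v+b_{v+1}=b_v+\sum_{f(z)=v}d_z$ for all $v$. Define $y$ by $y_0=0$ and $y_{v+1}-y_v=d_v$. The last sum equals $y_{g(v+1)}-y_{g(v)}$, so the condition says that
$$b_v+y_v-y_{g(v)}\quad\text{does not depend on }v. \tag{4}$$

If $(a,b)$ are the slacks of $(x,c,\ell)$, then $y=x$ by (2), and (4) holds with constant $\ell$.

Conversely, given a circulation, take $x=y$, $c=\sum_v d_v$, and $\ell$ equal to the constant in (4). The second slack of this triple is $b$, and (2) with $j=0$ shows that the first is $a$. This proves the bijection. The inverse uses only additions and subtractions, and prefix sums along the chains compute it in $O(n)$ time. Feasibility is Lemma 1.

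The first formula in (3) is $c=\sum_v d_v$. For the second, (4) gives $\ell=b_v+\sum_{z<v\le f(z)}d_z$. Sum this over one period and undo the rerouting. $\square$

An *$f$-cycle* or *$\lambda$-cycle* is a directed cycle of $\Gamma^k$ whose edges are all of the named kind. Iterating $f$ from any vertex leads to an $f$-cycle, and iterating $\lambda$ leads to a $\lambda$-cycle.

**Theorem 1.** *The following statements are equivalent.*

1. *$\mathbf F^k$ has a solution.*
2. *Every $f$-cycle of $\Gamma^k$ shares a vertex with every $\lambda$-cycle.*
3. *$\Gamma^k$ is strongly connected.*

*When they hold, an even solution can be computed in $O(n)$ time. If $k<\omega$, it has $\ell<4n^2$.*

*Proof.* $1\Rightarrow2$. Lift a $\lambda$-cycle to integers $u_0,u_1,\dots$ with $\lambda(u_{s+1})=u_s$, and let $t_s=\sigma(u_1)+\dots+\sigma(u_s)$. Choose $z\ge u_0$ whose residue lies on a given $f$-cycle, and let $z_s=f^{t_s}(z)$. A solution satisfies
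$$x_{u_s}\ge x_{u_0}+t_s\ell+s,\qquad x_{z_s}\le x_z+t_s\ell .$$
Hence $u_s>z_s$ for large $s$, and some $s$ has $u_s\le z_s$ and $u_{s+1}>z_{s+1}$.

Put $j=\sigma(u_{s+1})$. Since $j$ links follow $u_s$, we have $f^j(u_s+1)\ge f^j(u_s)+1=u_{s+1}$. So $z_s>u_s$ would give $z_{s+1}\ge u_{s+1}$. Therefore $z_s=u_s$.

$2\Rightarrow3$. Every vertex reaches an $f$-cycle, and every vertex is reached from a $\lambda$-cycle.

$3\Rightarrow1$. Fix a spanning tree directed away from $0$ and another directed toward $0$. For each $v$, send two units from $0$ to $v$ in the first tree, then to $f(v)$, and then back to $0$ in the second tree. The sum is an even feasible circulation, and subtree sizes give it in $O(n)$ time.

Each of these $n$ closed walks has fewer than $2n$ edges. If $k<\omega$, every coefficient in the second formula of (3) is at most $n$. Hence $\ell<4n^2$. $\square$

The quadratic order cannot be improved, already for $k=1$.

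**Proposition 1.** *For every $n=4t$ with $t\ge2$, there is a model for which $\mathbf F^1$ is solvable and every solution has $\ell\ge n^2/4-n/2-2$.*

*Proof.* Let $s=2t-1$, so that $s^2=(t-1)n+1$. Let $D$ be the set of residues of $js$ for $s-1\le j\le n-2$. It has $2t+1$ elements. Put $f(i)=i+s-1$ if $i\bmod n\in D$, and $f(i)=i+s$ otherwise.

Starting at $0$, $s$ applications of $f$ lead to $(t-1)n$. So $(t-1)c\le(2t-1)\ell$. Starting at $s^2$, $2t+1$ applications of $i\mapsto f(i)+1$ lead to $ns+1=s^2+tn$. So $tc\ge(2t+1)(\ell+2)$. Eliminating $c$ gives $\ell\ge2(t-1)(2t+1)$, which is the stated bound.

For solvability, choose a periodic $h$ with $h(0)=0$ such that $h(i+s)-h(i)$ equals $2s$ on $D$ and $-2|D|$ elsewhere. This is possible because $i\mapsto i+s$ is a single cycle on $\mathbb Z_n$ and the increments add up to zero. For large $K$, the values $x_i=Ki+h(i)$, $c=Kn$ and $\ell=Ks$ form a solution. $\square$

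## 4 A linear algorithm for the maximum multiplicative problem

We run two graph searches while $k$ decreases, and we never restart them. Write $\lambda_k$ for the function $\lambda$ of $\Gamma^k$. Let $R_k$ be the set of vertices reachable from $0$ in $\Gamma^k$, and let $B_k$ be the set of vertices that reach $0$.

**Lemma 3.** *We have $R_{k+1}\subseteq R_k$ and $B_{k+1}\subseteq B_k$. Every edge of $\Gamma^k$ that leaves $R_{k+1}$ or enters $B_{k+1}$ has the form $y_j\to y_{j+k}+1$, where $y_0,\dots,y_r$ is a path chain with $r>k$. In the first case $y_j$ is the first vertex of the chain in $R_{k+1}$. In the second case $y_{j-1}$ is the last vertex of the chain in $B_{k+1}$.*

*Proof.* Either $\lambda_{k+1}(u)=\lambda_k(u)$, or there is a link $\lambda_{k+1}(u)\to\lambda_k(u)$. So each edge of $\Gamma^{k+1}$ can be replaced by a walk of $\Gamma^k$, which gives the inclusions.

An edge of $\Gamma^k$ that leaves $R_{k+1}$ is not an edge of $\Gamma^{k+1}$. It is therefore some $\lambda_k(u)\to u$ with $\sigma(u)=k$ and $\lambda_{k+1}(u)\notin R_{k+1}$. Thus the link $\lambda_{k+1}(u)\to\lambda_k(u)$ enters $R_{k+1}$. Since $R_{k+1}$ is closed under $f$, the chain is a path and $\lambda_k(u)$ is its first vertex in $R_{k+1}$.

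If instead $\lambda_k(u)\to u$ enters $B_{k+1}$, then the same link leaves $B_{k+1}$. This set is closed under taking $f$-preimages, and the conclusion follows in the same way. $\square$

**Theorem 2.** *MaxMult can be solved in $O(n)$ time. If $\kappa<\infty$, the algorithm also returns a certificate, verifiable in $O(n)$ time, that excludes every $k>\kappa$.*

*Proof.* By Theorem 1, $\mathbf F^k$ is solvable exactly when $R_k=B_k=\mathbb Z_n$. A path chain has fewer than $n$ links, so by Lemma 3 both sets are constant for $k\ge n$.

Compute $R_n$ and $B_n$ directly. For $k=n-1,\dots,1$, test the at most two edges that Lemma 3 names for each path chain with more than $k$ links. Then resume the searches in $\Gamma^k$ from the newly found vertices. It suffices to keep, for each chain, its first vertex in the forward set and its last vertex in the backward set.

A chain with $r$ links is tested in fewer than $r$ stages, so all tests cost $O(n)$. Each vertex is scanned once per search, and its edges in the current graph are read from the chain arrays. A scan examines the $f$-edges at the vertex and at most one $\lambda$-edge. The only exception is the first vertex of a path chain with $r$ links, which has at most $r+1$ outgoing $\lambda$-edges. So the scans also cost $O(n)$.

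If both sets are full for $k=n$, then $\kappa=\infty$. Otherwise $\kappa$ is the largest $k$ for which both are full, or $0$ if there is none.

If $\kappa<\infty$, take $v$ and $u$ with no path from $v$ to $u$ in $\Gamma^{\kappa+1}$. The cycles obtained by iterating $f$ from $v$ and $\lambda$ from $u$ are disjoint. By Theorem 1 they form the certificate. $\square$

## 5 An algorithm for the minimal problem

Suppose from now on that $\mathbf F^k$ is solvable, and let $\Pi$ be the set of pairs $(c,\ell)$ of its real solutions. It is a projection of a polyhedron, hence a convex polygon, possibly unbounded. By (3), it lies in the nonnegative quadrant.

One unit of flow around an $f$-cycle has some pair $(q,p)$ given by (3), and one unit around a $\lambda$-cycle has some pair $(T,P)$. Both are recession directions of $\Pi$. Adding the constraints along the two cycles shows that every solution has $pc\le q\ell$ and $Pc>T\ell$. As $c,q>0$ and $T\ge0$, we get
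$$qP>Tp. \tag{5}$$
So $\Pi$ is two-dimensional, and its boundary is a polygonal line with two unbounded edges.

Call a feasible circulation *taut* when every vertex $v$ has $a_v=\delta_v$ or $b_v=0$.

**Lemma 4.** *The pair $(c,\ell)$ of a taut circulation lies on the boundary of $\Pi$.*

*Proof.* Move from $v$ to $\nu(v)$ if $a_v=\delta_v$, and to $g(v)$ otherwise. Continue until a residue repeats, and keep the closed part of the walk.

Add the corresponding inequalities $a_v\ge\delta_v$ and $b_v\ge0$. By (1) the $x$-terms telescope. We obtain an inequality $\alpha c+\beta\ell\ge w$ that is valid on $\Pi$ and tight at the given pair. If the walk uses $\nu$, then $w>0$. If it does not, then $\beta$ is the length of the walk. In both cases $(\alpha,\beta)\ne(0,0)$. $\square$

### 5.1 Tracing the boundary

The algorithm maintains a flow $(a,b)$, not necessarily conserved, and a set $S$ of *switched* vertices. The invariant is
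$$v\notin S\ \Rightarrow\ a_v\ge\delta_v,\ b_v=0;\qquad v\in S\ \Rightarrow\ a_v=\delta_v,\ b_v\ge0 .$$
The *excess* $e(v)$ is the outflow of $v$ minus its inflow. Each vertex has a *pointer* and a *capacity*, and we may *push* at it any amount $\theta\ge0$ up to its capacity:

| | pointer | capacity | effect of pushing $\theta$ |
|---|---|---|---|
| $v\notin S$ | $f(v)$ | $a_v-\delta_v$ | $a_v$ decreases by $\theta$ |
| $v\in S$ | $\lambda(v)$ | $\infty$ | $b_v$ increases by $\theta$ |

In both cases a push moves $\theta$ units of excess from $v$ to its pointer. A vertex of capacity zero may be added to $S$. Both operations preserve the invariant, and no vertex ever leaves $S$.

An *iteration from $v$* follows the pointers from $v$ until one of two things happens.

- A vertex $w$ with $e(w)<0$ is reached. Let $W$ be the set of vertices visited before $w$, and let $\theta$ be the minimum of $e(v)$, $-e(w)$ and the capacities in $W$.
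- A cycle $W$ is closed. Let $\theta$ be the minimum capacity in $W$.

The iteration pushes $\theta$ at every vertex of $W$. If some vertex of $W$ then has capacity zero, it switches one such vertex. The whole algorithm has three steps.

1. Choose a *root* on each $f$-cycle. From every other vertex, send two units along $f$-edges up to the first root. Send $2n+2$ more units around each $f$-cycle. Set $b=0$ and $S=\emptyset$.
2. While some vertex $v$ has positive excess, perform an iteration from $v$.
3. Perform iterations from $0$, and stop when the cycle found is contained in $S$.

**Lemma 5.** *Steps 2 and 3 perform at most $2n$ iterations, each with a finite $\theta$. Step 2 ends with a taut circulation and with an $f$-cycle disjoint from $S$.*

*Proof.* After Step 1 every non-root has excess $2$, and no root has positive excess. Every vertex on an $f$-cycle has capacity at least $2n$. Iterations only move excesses toward zero.

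Let $C$ be an $f$-cycle whose root has negative excess when an iteration starts. We claim that $C\cap S=\emptyset$ when the iteration ends. By induction, each pointer walk so far that met $C$ followed $C$ to its root and stopped there. Each push on $C$ therefore lowered the total positive excess by the amount pushed. That total was initially less than $2n$. So the capacities on $C$ are still positive, and the claim follows.

Excesses add up to zero, so such a cycle $C$ exists throughout Step 2. A cycle of pointers contained in $S$ would be a $\lambda$-cycle disjoint from $C$, which Theorem 1 forbids. Hence $\theta$ is finite in Step 2. It is finite in Step 3 by the stopping rule.

Each iteration switches a vertex or turns a nonzero excess into zero, so there are at most $2n$ iterations. When Step 2 ends, all excesses vanish, and the invariant says that the circulation is taut. The claim, applied to the last iteration of Step 2, gives the required $f$-cycle. If Step 2 performs no iteration, then $S=\emptyset$. $\square$

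**Theorem 3.** *The polygon $\Pi$ can be computed in $O(n\log n)$ time and $O(n)$ space. Within the same bounds one can find a taut circulation for any given boundary point. Each vertex of $\Pi$ is attained by an integer solution, which is even if $\varepsilon=2$.*

*Proof.* We describe a continuous family of taut circulations in three parts.

- Add any nonnegative amount around the $f$-cycle of Lemma 5 to the circulation produced by Step 2.
- Perform each push of Step 3 gradually.
- Push any nonnegative amount around the $\lambda$-cycle at which Step 3 stops.

By Lemma 4, the pairs $(c,\ell)$ of this family form a connected polygonal curve inside the boundary of $\Pi$. The curve has a ray at each end. By (5) these rays are not parallel, so they lie on different unbounded edges. The curve therefore covers the whole boundary.

An extreme point of $\Pi$ cannot be interior to a segment or ray of the curve. So every vertex of $\Pi$ is one of the at most $n+1$ breakpoints. The flows at the breakpoints are integer, and they are even if $\varepsilon=2$. Lemma 2 gives the corresponding solutions.

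*Implementation.* We keep some of the pointers as a forest of dynamic trees, omitting those of vertices with negative excess. The cost of the pointer of $v$ is its capacity if $v\notin S$, and $N-b_v$ if $v\in S$. Finite capacities never exceed $4n$ and $b_v\le8n^2$, so $N=13n^2$ keeps the two cases apart. A push subtracts $\theta$ from these costs. The cost of a pointer outside the forest is stored separately.

To perform an iteration from $v$, let $\rho$ be the root of its tree. While $e(\rho)\ge0$ and $\rho$ points into another tree, link that pointer and update $\rho$. If $e(\rho)<0$, then $W$ is the tree path from $v$ up to $\rho$, excluding $\rho$. Otherwise $W$ is the tree path from the pointer of $\rho$ to $\rho$. Finding $\theta$, pushing and switching take $O(1)$ tree operations, including at most one cut.

There are at most $n$ cuts and hence at most $2n$ links. By (3), the change in $(c,n\ell)$ is $\theta$ times a sum of weights along $W$, and a weight changes only when its vertex is switched. So all breakpoints are found in $O(n\log n)$ time.

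A convex hull computation now yields $\Pi$. To obtain the circulation at a boundary point, rerun the algorithm up to that point and read the costs. $\square$

### 5.2 Simultaneous minimization

**Lemma 6.** *No edge of $\Pi$ has negative slope.*

*Proof.* The two rays have nonnegative directions by (3). It remains to consider one unit pushed around a cycle $W$ of pointers. This change is an integer circulation, with $a_v=-1$ on $W\setminus S$, $b_v=1$ on $W\cap S$, and zero elsewhere. Let $(x,c,\ell)$ be its integer triple. We must show that $c\ell\ge0$.

For an integer $v$, let $v'$ be the largest integer with $f(v')=f(v)$. Then $m(v')\ge1$, while $m(z)=0$ for $v\le z<v'$. By (1),
$$x_{\nu(v')}-x_v-m(v')\ell=\sum_{z=v}^{v'}a_z .$$
The terms of this sum belong to distinct residues with the same image under $f$. Distinct vertices of $W$ have distinct pointers, so the sum is $0$ or $-1$.

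Iterate $v\mapsto\nu(v')$ until a residue repeats, and add the equalities over the closed part. If it has $r$ steps, we get
$$-r\le\alpha c-\beta\ell\le0,\qquad\text{with }\alpha\ge1\text{ and }\beta\ge r\ge1 .$$
If $c>0$, then $\beta\ell\ge\alpha c>0$. If $c<0$, then $\beta\ell\le\alpha c+r<\beta$, so the integer $\ell$ is at most $0$. $\square$

**Theorem 4.** *If $\mathbf F^k$ is solvable, then one solution minimizes both $c$ and $\ell$ over all real solutions. It can be chosen integer, and even if $\varepsilon=2$, and it can be computed in $O(n\log n)$ time and $O(n)$ space. In particular, $k$-MinMult and the minimal representation problem for UCA models are solved within these bounds.*

*Proof.* Let $z$ be a vertex of $\Pi$ that minimizes $c+\ell$. Each of the two edges leaving $z$ has a direction with nonnegative coordinate sum. By Lemma 6, its coordinates do not have opposite signs, so both are nonnegative. By convexity, $\Pi\subseteq z+\mathbb R_{\ge0}^2$. Theorem 3 finds $z$ and its solution. For the classical problem take $k=\varepsilon=1$. $\square$

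The minimal model can also be made leftmost. Give the edges $v\to\nu(v)$ and $v\to g(v)$ the nonnegative lengths $a_v-\delta_v$ and $b_v$. Subtracting from each $x_v$ its distance from $0$ yields the least solution with the same $c$ and $\ell$, at the cost of one run of Dijkstra's algorithm.

For a PIG model, the only one of these edges that crosses the origin ends at $0$, so the result does not depend on $c$. Thus the UIG model with the shortest intervals, and with the leftmost beginning points for that length, is found in $O(n\log n)$ time.

**Corollary 1.** *The problem $(k,c,\ell)$-Mult can be solved, with a certificate, in $O(n\log n)$ time. Once $\Pi$ is known, each pair $(c,\ell)$ is decided in $O(\log n)$ time.*

*Proof.* If $\mathbf F^k$ is not solvable, use Theorem 2. Otherwise, deciding is point location in a convex polygon.

Suppose the integer pair $(c,\ell)$ lies in $\Pi$. Take the largest $t\ge0$ with $(c,\ell)-t(q,p)\in\Pi$, and find a circulation for this boundary point. Adding $t$ units around an $f$-cycle gives a real solution for $(c,\ell)$. All constants in the system are integers, so rounding each $x_i$ down gives an integer solution.

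Suppose instead that $(c,\ell)$ violates the inequality of an edge of $\Pi$. Apply the proof of Lemma 4 at an interior point of that edge. It yields at most $n$ constraints whose sum is the violated inequality. $\square$

For interval models that encode all distances, the logarithm disappears and the optimum has a closed form.

**Corollary 2.** *Let $\mathbf M$ be a connected PIG model with $n\ge2$ intervals and $\mu$ maximal cliques. The least $\ell$ for which some equivalent UIG model is $k$-multiplicative for all $k$ is $2(n-\mu)$. Such a model can be computed in $O(n)$ time.*

*Proof.* Take $k=n$ and $\varepsilon=2$. Since $f^n(i)=n-1$ for $0\le i<n$, larger values of $k$ add no constraints on the line. Any solution on the line extends to a sufficiently long circle.

Call a vertex a *leaf* if it has no $f$-preimage. The values of $f$ correspond to the maximal cliques, so there are $n-\mu$ leaves. The only cyclic chain is the loop at $n-1$. The edge $n-1\to0$ is the only $\lambda$-edge leaving $n-1$, and it carries $b_0=\ell$. Every other $\lambda$-edge leaves a leaf.

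Hence all flow on the $f$-edges leaving the leaves must continue along $f$-edges to $n-1$, and then to $0$. This gives $\ell\ge2(n-\mu)$.

For the converse, note that $0\le\lambda(u)<u$ for $0<u<n$. For each leaf $v$, send two units from $0$ to $v$ along $\lambda$-edges, on to $n-1$ along $f$-edges, and back to $0$. Add two units on the loop. This circulation is feasible and has $b_0=2(n-\mu)$. Subtree sums compute it in $O(n)$ time. $\square$

## 6 Concluding remarks

The flow graph reduces the existence of a $k$-multiplicative model to strong connectivity. It reduces minimization to a sweep in which each vertex changes its pointer at most once. The bounds of Theorems 1 and 2 are optimal in time, and Proposition 1 shows that the quadratic bound on the arcs is optimal up to a constant factor.

The statement one would most like to have is Theorem 4 with running time $O(n)$. We have not proved it, except for the minimum interval length in Corollary 2, and we know of no superlinear lower bound. The sweep has only $O(n)$ iterations, so the obstacle is the cost of the dynamic trees. In particular, the linear bound claimed in [7] for minimal UIG models remains open, now by a factor of $\log n$ instead of $n$.

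Fixing the order of the extremes is essential, because minimizing over all UCA models of the same graph is NP-complete [11].
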